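\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hs}{H^1_0}
\newcommand{\Hd}{H^{-1}}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
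\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp mixing rates for singular-degenerate porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the stochastic porous medium equation of self-organised criticality approaches equilibrium under degenerate additive noise. On an interval, every non-zero noise gives exponential mixing. In higher dimensions, the rate is governed by the largest order $\kappa$ to which the forced Dirichlet eigenfunctions vanish at a common point. It is exponential for $\kappa=1$, under an integrability condition on the noise. It is at least $\exp(-c\sqrt{\log t})$ for $\kappa=2$, and at least $(\log t)^{-1/(\kappa-2)+o(1)}$ for $\kappa\geq3$. Examples show that the second rate is optimal in every dimension $d\geq 2$ and that the third is optimal in the plane.
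\end{abstract}

\section{Introduction}

This article concerns the long-time behaviour of
\begin{equation}\label{eq:main}
\d X_t\in\Delta\phi(X_t)\,\d t+B\,\d W_t,\qquad X_0=x,
\end{equation}
on a smooth bounded domain $\cO\subset\R^d$ with zero Dirichlet boundary conditions. Here $\phi$ is the maximal monotone extension of $r\mapsto r\Ind{\{\abs r>1\}}$, and $BW$ is a Wiener process in $L^2(\cO)$, possibly of rank one.

Equation \eqref{eq:main} is a continuum version of Zhang's sandpile model (see \cite{BGN}), in which mass moves only where a threshold has been reached. Without noise, every state with values in $[-1,1]$ is stationary. Any loss of memory is therefore due to the noise, and one would like to know how long it takes.

Neu\ss{} \cite{Neuss-erg} proved that \eqref{eq:main} has a unique invariant probability measure if $d=1$ and some finite linear combination $g$ of the noise modes satisfies $g>1$ almost everywhere. His proof steers the system with the forcing $g$ and applies the lower-bound technique of \cite{KPS}. It gives no rate of convergence.

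We prove convergence with a rate for every non-zero noise in every dimension. For $d=1$, the rate is always exponential. The same is true in all dimensions under the assumption of \cite{Neuss-erg}, and already if $g\geq0$ and $g\neq0$. It is natural to ask whether every non-zero noise gives exponential mixing. We show that this fails in each dimension $d\geq2$, where even polynomial mixing fails. The obstruction is a point at which all forced eigenfunctions vanish together with their gradients. Near such a point, a subcritical region can survive for a very long time. Our upper and lower bounds quantify this in terms of the order of vanishing.

\subsection{Literature}

Well-posedness of \eqref{eq:main} in the sense of stochastic variational inequalities (SVI) is proved in \cite{Neuss-wp}. Unique ergodicity for singular drifts was studied in \cite{GT14,GT16}, on which \cite{Neuss-erg} builds. For the closely related two-phase Stefan problem, invariant measures were constructed in \cite{BDP}, and uniqueness for non-degenerate jump noise was shown in \cite{GSZZ}. Mixing rates are available for strictly monotone drifts, such as the porous medium, fast diffusion and $p$-Laplace operators; see \cite{DGT,LT} and the survey \cite{BT}. These results do not cover a nonlinearity which vanishes on an interval, and we know of no published rate for \eqref{eq:main}.

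Several of our tools have a history. The time integral of $\phi(X)$ is the Baiocchi--Duvaut transform of free boundary theory, called the odometer in sandpile models. Comparison for $(-\Delta)^{-1}X$ was used to prove synchronisation in \cite{FGS}. Lemma \ref{lem:dyadic} is a variant of Maz'ya's truncation argument (see \cite{BCLS}), and weighting a distance with a Lyapunov function is familiar from \cite{HMS}. The sublevel set estimates use divided differences, as in \cite{CCW}, and Yomdin's method of polynomial approximation \cite{Yomdin}. They are related to the volume bounds for critical sets in \cite{NV}. The mechanism behind the lower bounds is the persistence of corners in Hele-Shaw and Stefan problems \cite{KLV,CK}.

\subsection{Structure of the paper}

Section \ref{sec:setting} contains the setting and the two main results, Theorems \ref{thm:upper} and \ref{thm:lower}. Section \ref{sec:proof} develops the lemmas and ends with the proofs of both theorems. Two appendices supply deterministic tools: a linear parabolic equation with a measurable coefficient, and estimates for sublevel sets.

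\subsection{Notation}

Function spaces are taken over $\cO$ unless stated otherwise. We write $\norm{\cdot}_p$ for the $L^p$ norm, $G=(-\Delta)^{-1}$ for the Dirichlet Green operator and $S_t=e^{t\Delta}$ for the heat semigroup. The symbol $\norm{u}=\norm{\nabla Gu}_2$ always denotes the norm of $\Hd$, and $\langle\cdot,\cdot\rangle$ is the pairing of $\Hd$ with $\Hs$. The non-negative cone of $L^2$ is $L^2_+$, and $\Hd_+$ is its closure in $\Hd$. The Wasserstein distance with cost $\norm{\cdot}$ is $\cW_1$. For a smooth function $f$, put $\abs f_n(y)=\max_{\abs\gamma\leq n}\abs{\partial^\gamma f(y)}$. Positive constants $c,C$ may change between occurrences. They do not depend on the initial values or on the regularisation parameter $\eps$.

\section{Setting and main results}\label{sec:setting}

Let $\cO\subset\R^d$ be bounded, open and connected, with $C^\infty$ boundary. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, with filtration $(\cF_t)$, and let $B\colon U\to L^2$ be a non-zero Hilbert--Schmidt operator. With independent Brownian motions $\beta_j$, we write
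\[
W^B_t=BW_t=\sum_j\beta_j(t)\xi_j,\qquad \sigma=\Big(\sum_j\xi_j^2\Big)^{1/2}\in L^2 .
\]
For $x\in\Hd$, let $X^x$ be the SVI solution of \eqref{eq:main} from \cite{Neuss-wp}, and let $P_t(x,\cdot)$ be the law of $X^x_t$.

\begin{Def}
For $y\in\overline\cO$, let $\kappa(y)$ be the least $\abs\gamma$ such that $\partial^\gamma S_t\xi_j(y)\neq0$ for some $j$ and some $t>0$. The order of degeneracy of the noise is $\kappa=\max_{y\in\overline\cO}\kappa(y)$.
\end{Def}

\begin{Rem}\label{rem:kappa}
The function $t\mapsto\partial^\gamma S_t\xi_j(y)$ is a Dirichlet series. It vanishes on an interval only if all its coefficients vanish. Hence we may restrict to $t\in(0,1)$, and $\kappa(y)$ is the least order of vanishing at $y$ among the projections of the $\xi_j$ onto the Dirichlet eigenspaces. A non-zero eigenfunction vanishes to finite order at every point of $\overline\cO$ \cite{DF}. Since $\kappa(\cdot)$ is upper semicontinuous and $\kappa(y)\geq1$ on $\partial\cO$, we have $1\leq\kappa<\infty$.

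If $d=1$, then $\kappa=1$. By Hopf's lemma, the same holds in any dimension if some $\xi_j$ is not orthogonal to the first eigenfunction.
\end{Rem}

Our main result is the following.

\begin{thm}\label{thm:upper}
The semigroup $(P_t)_{t\geq0}$ has exactly one invariant probability measure $\mu$ on $\Hd$. There are $c,C>0$ such that for all $x,x'\in\Hd$ and $t\geq2$,
\begin{align}
\E\norm{X^x_t-X^{x'}_t}&\leq C\big(1+\norm x^2+\norm{x'}^2\big)\,\omega(t),\label{eq:sync}\\
\cW_1\big(P_t(x,\cdot),\mu\big)&\leq C\big(1+\norm x^2\big)\,\omega(t),\label{eq:mix}
\end{align}
where one may take
\begin{enumerate}[(i)]
\item $\omega(t)=e^{-ct}$, if $\kappa=1$ and $\sigma\in L^p$ for some $p>d$; this always holds for $d=1$;
\item $\omega(t)=e^{-ct}$, if the range of $B$ contains a function $g\geq0$ with $g\neq0$;
\item $\omega(t)=e^{-c\sqrt{\log t}}$, if $\kappa\leq2$;
\item $\omega(t)=(\log t)^{-\alpha}$ for any fixed $0<\alpha<1/(\kappa-2)$, if $\kappa\geq3$.
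\end{enumerate}
\end{thm}

The slow rates are actually attained.

\begin{thm}\label{thm:lower}
Let $\cO$ be the unit ball in $\R^d$ with $d\geq2$, and let $k\geq2$ be an integer. There are $\xi\in C_c^\infty(\cO)$ and $x\in L^\infty$ such that, for the noise $W^B_t=\beta(t)\xi$ and all large $t$,
\[
\cW_1\big(P_t(x,\cdot),\mu\big)\geq
\begin{cases}
e^{-C\sqrt{\log t}},&k=2,\\
c\,(\log t)^{-1/(k-2)},&k\geq3 .
\end{cases}
\]
This noise has $\kappa=k$ if $k=2$ or $d=2$, and $\kappa=k+1$ otherwise.
\end{thm}

\begin{Rem}
Thus (iii) is optimal for every $d\geq2$, up to the value of $c$, and the exponent $1/(\kappa-2)$ in (iv) is optimal for $d=2$. Optimality refers to the worst case among noises with a given $\kappa$. Three points are left open. For $d\geq3$, the examples only exclude exponents larger than $1/(\kappa-3)$, for $\kappa\geq 4$. We do not reach the endpoint exponent in (iv). Finally, we do not know whether the integrability assumption in (i) can be dropped for $d\geq2$.
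\end{Rem}

We outline the proofs. After regularisation, $V=G(X^{x+z}-X^x)$ solves a linear equation $\partial_tV=a\Delta V$, for which we have no bounds on $a\geq 0$ that are uniform in the regularisation. It suffices to treat $z\geq0$. The odometer $w_t=\int_0^t\phi(X_s)\,\d s$ solves an equation with the same principal part. It also differs from a Gaussian field by a remainder which is bounded in $C^1$. Consequently, the perturbation $z$ is dissipated where $w$ is not too small, and estimates for the set where $w$ is small give (iii) and (iv).

For an exponential rate, perturbations concentrated on the nodal set of $w$ must be dissipated as well. To show this we use $\nabla w$, which solves a similar equation. The lower bounds come from a stationary barrier for $w$ in a wedge.

\section{Lemmas and proofs}\label{sec:proof}

We use the following standard estimates (see \cite{LSU,Lunardi}). For $0<\nu<1$ and $d<p<\infty$,
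\begin{equation}\label{eq:heat}
\begin{gathered}
\norm{S_tu}_{C^1}\leq Ct^{-\frac12-\frac d{2p}}\norm u_p,\qquad
\norm{S_tu}_{C^{1,\nu}}\leq Ct^{-\frac{1+\nu}2}e^{-ct}\norm u_\infty,\\
\norm{S_tu}_{C^1}\leq Ce^{-ct}\norm u_{C^{1,\nu}}\quad\text{if }u|_{\partial\cO}=0 .
\end{gathered}
\end{equation}
We also use maximal regularity: if $\partial_tR=\Delta R+b$ with zero initial and boundary values, then $\int_0^t\norm{\Delta R_s}_q^q\,\d s\leq C_q\int_0^t\norm{b_s}_q^q\,\d s$ for $1<q<\infty$ and all $t>0$.

For $\eps\in(0,1)$, let $m_\eps$ be a smooth even function which is non-decreasing on $[0,\infty)$, equals $\eps$ on $[0,1]$ and equals $1$ on $[1+\eps,\infty)$. Put $\phi_\eps(r)=r\,m_\eps(r)$. Let $a_\eps(r,r')$ be the slope of the secant of $\phi_\eps$ at $r$ and $r'$, with $a_\eps(r,r)=\phi_\eps'(r)$. This function is continuous, bounded and at least $\eps$. Moreover,
\begin{equation}\label{eq:secant}
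\abs{r-\phi_\eps(r)}\leq2,\qquad \abs{r-\frac{\phi_\eps(r)}{a_\eps(r,r')}}\leq2 .
\end{equation}
Indeed, the second expression is the zero of the secant, so it is symmetric in $r,r'$. If $0\leq r\leq r'$, then $a_\eps(r,r')\geq m_\eps(r)$, with equality for $r\geq2$. So the zero lies in $[0,2]$. The case of two negative points is symmetric. If $r<0<r'$, the zero lies in $[r,r']$, where the secant stays within vertical distance $2$ of the diagonal.

\begin{lem}\label{lem:approx}
For $x\in L^2$, the equation
\[
\d X^{x,\eps}=\Delta\phi_\eps(X^{x,\eps})\,\d t+B\,\d W,\qquad X^{x,\eps}_0=x,
\]
has a unique solution with paths in $C([0,T];L^2)\cap L^2(0,T;\Hs)$ for all $T$. It is a Markov process, $t\mapsto\norm{X^{x,\eps}_t-X^{x',\eps}_t}$ is non-increasing, and
\begin{equation}\label{eq:moments}
\E\norm{X^{x,\eps}_t}_2^2\leq\norm x_2^2+C\quad(t\geq0),\qquad \E\norm{X_1^{x,\eps}}_2^2\leq C(1+\norm x^2).
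\end{equation}
As $\eps\to0$, we have $X^{x,\eps}\to X^x$ in $L^2(\Omega;C([0,T];\Hd))$.
\end{lem}

\begin{proof}
Existence, uniqueness, contraction and the Markov property follow from the variational theory with pivot space $\Hd$ \cite[Chapter 4]{LR}. Galerkin approximation in the Dirichlet eigenbasis and $\phi_\eps'\geq\eps$ give the bound in $L^2(\Omega\times(0,T);\Hs)$. It\^o's formula in the triple $\Hs\subset L^2\subset\Hd$ then gives continuity in $L^2$. Writing $X=X^{x,\eps}$, it also gives
\[
\frac{\d}{\d t}\E\norm{X}_2^2=-2\E\int\phi_\eps'(X)\abs{\nabla X}^2+\norm\sigma_2^2\leq-c\,\E\norm{X}_2^2+C .
\]
Here we used $\phi_\eps'(r)=1$ for $\abs r\geq2$ and Poincar\'e's inequality for $(\abs X-2)^+$. This proves the first bound in \eqref{eq:moments}. It\^o's formula in $\Hd$ and $r\phi_\eps(r)\geq r^2-4$ yield $\E\int_0^1\norm{X_s}_2^2\,\d s\leq C(1+\norm x^2)$. Applying the first bound from time $s$ and integrating over $s$ gives the second.

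In \cite{Neuss-wp}, $X^x$ is obtained as the limit of the solutions with nonlinearity $\tilde\phi_\eps$, the sum of $\eps\,\mathrm{Id}$ and the Yosida approximation of $\phi$. Both $(r,\phi_\eps(r))$ and $(r,\tilde\phi_\eps(r))$ lie within distance $C\eps(1+\abs r)$ of the graph of $\phi$. By monotonicity,
\[
\big(\phi_\eps(r)-\tilde\phi_\eps(r')\big)(r-r')\geq-C\eps(1+r^2+r'^2).
\]
The energy identity in $\Hd$ for the difference of the two approximations shows that they have the same limit.
\end{proof}

Contraction and the Markov property pass to the limit and to all $x\in\Hd$, as in \cite{Neuss-erg}. Until the proofs of the theorems, we work with the regularised equation and omit $\eps$ from $X^{x,\eps}$.

The next lemma compares the solution with that of the stochastic heat equation.

\begin{lem}\label{lem:dec}
Let $x\in L^2$, $X=X^x$, and
\[
L_t=S_tx+\int_0^tS_{t-s}\,\d W^B_s,\qquad R_t=G(X_t-L_t),\qquad w_t=\int_0^t\phi_\eps(X_s)\,\d s .
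\]
Then $\partial_tR=\Delta R+b$ with $\abs b\leq2$, and almost surely, for all $t$ and $1<q<\infty$,
\begin{equation}\label{eq:R}
\norm{R_t}_{C^{1,1/2}}\leq C_0,\qquad\int_0^t\norm{\Delta R_s}_q^q\,\d s\leq C_q\,t .
\end{equation}
Furthermore,
\begin{equation}\label{eq:w}
X_t=x+W^B_t+\Delta w_t,\qquad w_t=(I-S_t)Gx+Y_t-R_t,
\end{equation}
where $Y_t=\sum_j\int_0^tG(I-S_{t-s})\xi_j\,\d\beta_j(s)=\int_0^tS_{t-s}W_s^B\,\d s$.
\end{lem}

\begin{proof}
We have $\partial_tR=L-\phi_\eps(X)=\Delta R+b$ with $b=X-\phi_\eps(X)$. Hence \eqref{eq:R} follows from \eqref{eq:secant}, \eqref{eq:heat} and maximal regularity. The first identity in \eqref{eq:w} is the equation for $X$. The second follows from $w_t=\int_0^tL_s\,\d s-R_t$ and the stochastic Fubini theorem.
\end{proof}

Let $a$ be a measurable function on $(0,T)\times\cO$ with values in a compact subset of $(0,\infty)$. For an open set $D\subset\cO$, let $J^D_t$ be the solution operator of $\partial_tu=a\Delta u$ in $\Hs(D)$, and let $G_D$ be the Green operator of $D$. We omit $D$ if $D=\cO$. By Lemma \ref{lem:linear}, $J^D_t$ is a positivity-preserving contraction of $\Hs(D)$. Put
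\[
\Gamma^D_t=(I-J^D_t)G_D .
\]
For $F\in L^2(D)$, the function $v_t=\Gamma^D_tF$ solves $\partial_tv=a(\Delta v+F)$ with $v_0=0$. By comparison, $\Gamma^D_t$ preserves positivity.

\begin{lem}\label{lem:diss}
Let $z\in\Hd_+$ and $Z_t=-\Delta J_tGz$. Then $Z_t\in\Hd_+$, $\Gamma_tz$ is non-decreasing in $t$, and
\begin{equation}\label{eq:diss}
\norm{Z_T}^2\leq\norm z^2-\langle z,\Gamma_Tz\rangle .
\end{equation}
If $z,z'\in L^2$ satisfy $0\leq z'\leq z$, and if $\chi\in\Hs(D)$, then
\begin{equation}\label{eq:adj}
\int_Dz'(\chi-J^D_T\chi)\leq\big(2\langle z,\Gamma_Tz\rangle\big)^{1/2}\norm{\nabla\chi}_2 .
\end{equation}
\end{lem}

\begin{proof}
By continuity, we may assume $z\in L^2_+$. Lemma \ref{lem:linear}(iii) gives $Z_t\in\Hd_+$, so $\partial_t\Gamma_tz=aZ_t\geq0$. In particular, $GZ_T=J_TGz\leq Gz$. Hence
\[
\norm{Z_T}^2=\langle Z_T,GZ_T\rangle\leq\langle Z_T,Gz\rangle=\langle z,GZ_T\rangle=\norm z^2-\langle z,\Gamma_Tz\rangle .
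\]
For \eqref{eq:adj}, put $V=G_Dz'$, and let $J^*$ be the adjoint of $J^D_T$ in $\Hs(D)$. The left-hand side is the inner product of $V-J^*V$ with $\chi$. Since $J^*$ is a contraction,
\[
\norm{\nabla(V-J^*V)}_2^2\leq2\int_D\nabla V\cdot\nabla(V-J^D_TV)=2\int_Dz'\,\Gamma^D_Tz' .
\]
Finally, $\Gamma^D_Tz'\leq\Gamma_Tz$ in $D$ by comparison.
\end{proof}

For $x,z\in L^2$, subtracting the two equations shows that
\begin{equation}\label{eq:difference}
X^{x+z}_t-X^x_t=-\Delta J_tGz\qquad\text{for the coefficient }a=a_\eps(X^x,X^{x+z}).
\end{equation}
For the exponential rates we use the linearised flow instead. For the coefficient $a=\phi_\eps'(X^x)$, define
\[
Z^{x,z}_t=-\Delta J_tGz,\qquad\cE_{x,T}(z)=\E\langle z,\Gamma_Tz\rangle .
\]
By strong monotonicity of $\phi_\eps$, we have $X^{x+\theta z}\to X^x$ in $L^2((0,T)\times\cO)$ as $\theta\to0$. So the secant coefficients converge in measure to $\phi_\eps'(X^x)$. By \eqref{eq:difference} and Lemma \ref{lem:linear}(i), the Lipschitz map $\theta\mapsto X_t^{x+\theta z}\in L^2(\Omega;\Hd)$ is differentiable, and
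\begin{equation}\label{eq:interp}
X^{x+z}_t-X^x_t=\int_0^1Z_t^{x+\theta z,z}\,\d\theta .
\end{equation}
For $z\in L^2_+$ and $Z=Z^{x,z}$, the Markov property and \eqref{eq:diss} give
\begin{equation}\label{eq:step}
\E\big[\norm{Z_{s+T}}^2\mid\cF_s\big]\leq\norm{Z_s}^2-\cE_{X^x_s,T}(Z_s).
\end{equation}
We therefore seek a bound $\cE_{x,T}(z)\geq c\norm z^2$ on $\Hd_+$. The following lemma reduces this to a weaker inequality for functions with bounded potential.

\begin{lem}\label{lem:dyadic}
Let $\cE=\cE_{x,T}$. Let $\rho=1$, or $\rho=Gg$ with $0\neq g\in L^2_+$. Let $A\subset\cO$ be a Borel set, and let $\mathcal Z$ be the set of bounded non-negative functions vanishing outside $A$. Suppose that
\[
\norm z^2\leq\frac1{40}\int z\rho+C_1\cE(z)\qquad\text{for all }z\in\mathcal Z\text{ with }Gz\leq\rho .
\]
Then $\norm z^2\leq20\,C_1\cE(z)$ for all $z\in\mathcal Z$.
\end{lem}

\begin{proof}
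We first recall the domination principle: if $h\in L^2_+$ and $Gh\leq\lambda\rho$ on $\{h>0\}$, then $Gh\leq\lambda\rho$ everywhere. To see this, test $-\Delta(Gh-\lambda\rho)\leq h$ with $(Gh-\lambda\rho)^+\in\Hs$.

Let $z\in\mathcal Z$. For $i\in\mathbb Z$, put
\[
z_i=z\Ind{\{2^{i-1}\rho<Gz\leq2^i\rho\}},\qquad m_i=2^i\int z_i\rho .
\]
Then $z=\sum_iz_i$ and $\sum_im_i\leq2\norm z^2$. The domination principle gives $G\sum_{l\leq i}z_l\leq2^i\rho$. Separating the pairs $(i,l)$ with $\abs{i-l}\leq2$ from the others, we obtain
\[
\norm z^2\leq5\sum_i\norm{z_i}^2+2\sum_i\int z_i\,G\sum_{l\leq i-3}z_l\leq5\sum_i\norm{z_i}^2+\frac14\sum_im_i .
\]
Hence $\norm z^2\leq10\sum_i\norm{z_i}^2$. The hypothesis, applied to $2^{-i}z_i$, gives $\norm{z_i}^2\leq m_i/40+C_1\cE(z_i)$. Since $\Gamma_T$ preserves positivity, $\sum_i\cE(z_i)\leq\cE(z)$. Altogether, $\norm z^2\leq\frac12\norm z^2+10\,C_1\cE(z)$.
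\end{proof}

We first treat a noise with a non-negative direction.

\begin{prop}\label{prop:positive}
In case (ii) of Theorem \ref{thm:upper}, $\E\norm{Z^{x,z}_t}^2\leq Ce^{-ct}\norm z^2$ for all $x\in L^2$ and $z\in L^2_+$.
\end{prop}

\begin{proof}
Write $g=Bu$ and $\rho=Gg$, and let $T\geq1$. By Hopf's lemma, $\dist(\cdot,\partial\cO)\leq C\rho$. Let $X^\theta$ and $R^\theta$ be the processes obtained by replacing $W^B_t$ with $W^B_t+\theta tg$. Then $v^\theta=G(X^\theta-X)/\theta$ solves
\[
\partial_tv^\theta=a_\eps(X,X^\theta)\Delta v^\theta+\rho,\qquad v^\theta_0=0,
\]
and it is bounded by $T\norm g$ in $\Hs$. As $\theta\to0$, it converges to the solution $v$ of the same problem with coefficient $a=\phi_\eps'(X)$. Since $J_t\rho\leq\rho$, the function $tJ_t\rho$ is a subsolution. Thus $TJ_T\rho\leq v_T$.

On the other hand,
\[
v^\theta_T=\int_0^TS_t\rho\,\d t+\frac{R^\theta_T-R_T}\theta .
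\]
The integral is at most $C\rho$, because $S_t\rho\leq\rho$ and, for $t\geq1$, $S_t\rho\leq Ce^{-ct}\dist(\cdot,\partial\cO)$. By \eqref{eq:R}, $\abs{R_T}\leq C\rho$. The Cameron--Martin formula therefore gives
\[
\limsup_{\theta\to0}\abs{\E\,\frac{R^\theta_T-R_T}{\theta}}\leq C\rho\,\E\abs{\langle W_T,u\rangle_U}\leq C\sqrt T\rho .
\]
It follows that $\E J_T\rho\leq CT^{-1/2}\rho$. Fix $T$ so that $CT^{-1/2}\leq1/40$. For bounded $z\geq0$ with $Gz\leq\rho$,
\[
\norm z^2-\cE_{x,T}(z)=\E\int z\,J_TGz\leq\frac1{40}\int z\rho .
\]
By Lemma \ref{lem:dyadic} and density, $\cE_{x,T}(z)\geq\norm z^2/20$ on $\Hd_+$, for every $x\in L^2$. Iterating \eqref{eq:step} proves the claim.
\end{proof}

In case (i) of Theorem \ref{thm:upper}, we may assume $2\leq p<\infty$. Put $\nu=\min\{1/2,1-d/p\}$. The next estimate is the main step towards exponential mixing for a noise which changes sign.

\begin{prop}\label{prop:gradient}
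In case (i) of Theorem \ref{thm:upper}, for every $\Lambda>0$ there is $c_\Lambda>0$ such that
\[
\cE_{x,1}(z)\geq c_\Lambda\norm z^2
\]
for all $z\in\Hd_+$ and all $x\in L^2$ with $\norm{Gx}_{C^{1,\nu}}\leq\Lambda$.
\end{prop}

\begin{proof}
Write $\cE=\cE_{x,1}$ and $a=\phi_\eps'(X^x)$. Constants may depend on $\Lambda$. The symbol $\partial$ stands for any of the operators $\mathrm{Id},\partial_1,\dots,\partial_d$.

\textit{Step 1: Bounds for the odometer.} Let $K=\sup_{t\leq1}\norm{w_t}_{C^1}$. By \eqref{eq:heat}, \eqref{eq:R} and \eqref{eq:w}, we have $K\leq C(1+\sup_{t\leq1}\norm{W^B_t}_p)$. Doob's inequality and $\E\norm{W^B_1}_p^p\leq C\norm\sigma_p^p$ give $\E K^2\leq C$.

For almost every $y$, the variable $\partial Y_1(y)$ is centred Gaussian with variance
\[
s_\partial(y)=\sum_j\int_0^1\abs{\partial G(I-S_t)\xi_j(y)}^2\d t .
\]
The function $\sum_\partial s_\partial$ is lower semicontinuous on $\overline\cO$. It is positive there, since $\kappa=1$ and $\frac{\d}{\d t}G(I-S_t)\xi_j=S_t\xi_j$. So it has a positive lower bound. By \eqref{eq:R}, \eqref{eq:w} and the symmetry of $\partial Y_1(y)$,
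\begin{equation}\label{eq:c0}
\sum_\partial\E\abs{\partial w_1(y)}\geq\sum_\partial\P\big(\partial Y_1(y)\geq C_0+1\big)\geq c_0>0\qquad\text{for almost every }y .
\end{equation}

\textit{Step 2: Localisation.} Fix $y_0\in\overline\cO$, $r\in(0,1)$ and $\delta=1/120$. Let $z\geq0$ be bounded and vanish outside $B_r(y_0)$, and suppose that $V=Gz\leq1$. Put
\begin{gather*}
m=\int z,\qquad z'=z\Ind{\{V>\delta\}},\qquad D=\{V>\delta/2\}\cap B_{2r}(y_0),\\
\chi=\min\big\{1,\ (2V/\delta-1)^+,\ (2-\abs{\cdot-y_0}/r)^+\big\}.
\end{gather*}
Then $\chi\in\Hs(D)$, $\chi=1$ on $\{z'>0\}$, and
\begin{equation}\label{eq:split}
\norm{z'}^2\leq\norm z^2\leq m,\qquad\norm z^2\leq\delta m+\int z' .
\end{equation}
Since $\Ind D\leq4\delta^{-2}V^2$ and $\Hs\subset L^{2p/(p-2)}$, we also have
\begin{equation}\label{eq:cap}
\norm{\nabla\chi}_2^2\leq Cr^{-2}m,\qquad\int_D\sigma^2\leq C\norm{\sigma\Ind{B_{2r}(y_0)}}_p^2\,m .
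\end{equation}

\textit{Step 3: A barrier.} By the chain rule for $\partial=\partial_i$, and by \eqref{eq:secant} for $\partial=\mathrm{Id}$,
\[
\partial_t(\partial w)=a(\partial X+b_0),\qquad\abs{b_0}\leq2 .
\]
Let $\tilde N$ be the solution in $\Hs(D)$ of $\d\tilde N=a\Delta\tilde N\,\d t+G_D\partial\,\d W^B$ with $\tilde N_0=0$. Put $N=\tilde N-G_D\partial W^B$. By Lemma \ref{lem:linear}(iv),
\begin{equation}\label{eq:N}
\E\norm{\nabla N_1}_2^2\leq4\sum_j\norm{\partial\xi_j}^2_{\Hd(D)}\leq C\int_D\sigma^2 .
\end{equation}
On $D$, define
\[
u=\partial w+N-\big(\partial Gx-\partial Gx(y_0)\big).
\]
By \eqref{eq:w}, $\Delta u=\partial X+\Delta\tilde N$. Also $\partial_tN=a\Delta\tilde N$. Hence $u$ is admissible in the sense of Appendix \ref{app:linear}, and
\[
\partial_tu=a(\Delta u+b_0).
\]
Choose $C_2$ so that $\abs{\partial Gx-\partial Gx(y_0)}\leq C_2r^\nu$ on $D$, and put
\[
\bar u_t=C_2r^\nu+K(1-J^D_t\chi)+4r^2-\abs{\cdot-y_0}^2 .
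\]
Then $\partial_t\bar u\geq a(\Delta\bar u+2)$ and $\abs{u_0}\leq\bar u_0$. Moreover,
\[
\pm u_t-\bar u_t\leq\abs{N_t}+KJ^D_t\chi\in\Hs(D).
\]
The comparison principle gives $\abs u\leq\bar u$. Therefore
\[
\abs{\partial w_1}\leq Cr^\nu+\abs{N_1}+K(\chi-J^D_1\chi)\qquad\text{on }\{z'>0\}.
\]

\textit{Step 4: Conclusion.} Multiply the last inequality by $z'$, integrate, take expectations and sum over $\partial$. On the left we use \eqref{eq:c0}. On the right we use $\int z'\abs{N_1}\leq\norm{z'}\,\norm{\nabla N_1}_2$, together with \eqref{eq:adj}, \eqref{eq:split}, \eqref{eq:cap} and \eqref{eq:N}. This gives
\[
c_0\int z'\leq C\big(r^\nu+\norm{\sigma\Ind{B_{2r}(y_0)}}_p\big)m+Cr^{-1}\big(m\,\cE(z)\big)^{1/2}.
\]
Fix $r$ so small that the first term on the right is at most $c_0\delta m$ for every $y_0$. Young's inequality and \eqref{eq:split} then yield
\[
\norm z^2\leq3\delta m+C\cE(z)=\frac m{40}+C\cE(z).
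\]
By Lemma \ref{lem:dyadic} with $\rho=1$, we obtain $\norm z^2\leq C\cE(z)$ for all bounded $z\geq0$ vanishing outside a ball $B_r(y_0)$.

Partition $\cO$ into Borel sets $A_1,\dots,A_n$, each contained in such a ball. For any bounded $z\geq0$,
\[
\norm z^2\leq n\sum_i\norm{z\Ind{A_i}}^2\leq Cn\sum_i\cE(z\Ind{A_i})\leq Cn\,\cE(z).
\]
The claim follows by density.
\end{proof}

\begin{lem}\label{lem:iterate}
In case (i) of Theorem \ref{thm:upper}, $\E\norm{Z^{x,z}_t}^2\leq Ce^{-ct}(1+\norm x_2)\norm z^2$ for all $x\in L^2$ and $z\in L^2_+$.
\end{lem}

\begin{proof}
By interpolation between $L^2$ and $L^\infty$, the norm $\theta_p$ of $S_1$ on $L^p$ is less than $1$. Since $\sum_j\abs{S_s\xi_j}^2\leq S_s(\sigma^2)$, we have $\E\norm{\int_0^1S_{1-s}\,\d W^B_s}_p^p\leq C\norm\sigma_p^p$. Thus $\ell_n=\norm{L_n}_p$ satisfies
\[
\E\ell_1\leq C(1+\norm x_2),\qquad\E[\ell_{n+1}\mid\cF_n]\leq\theta_p\ell_n+C_3\quad(n\geq1).
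\]
Put $\bar\ell=2C_3/(1-\theta_p)$. On $\{\ell_n\leq\bar\ell\}$, the function $GX_n=GL_n+R_n$ is bounded in $C^{1,\nu}$ by a constant $\Lambda$. Let $c_\Lambda<1$ be given by Proposition \ref{prop:gradient}, and put
\[
\eta=\frac{c_\Lambda}{2C_3},\qquad\Phi_n=\norm{Z_n}^2(1+\eta\ell_n).
\]
Using \eqref{eq:step} and the pathwise bound $\norm{Z_{n+1}}\leq\norm{Z_n}$, we get
\[
\E[\Phi_{n+1}\mid\cF_n]\leq\norm{Z_n}^2\cdot
\begin{cases}
1-c_\Lambda/2+\eta\theta_p\ell_n,&\ell_n\leq\bar\ell,\\
1+\eta\frac{1+\theta_p}2\ell_n,&\ell_n>\bar\ell .
\end{cases}
\]
In both cases the right-hand side is at most $(1-c)\Phi_n$. The claim follows by iteration and contraction.
\end{proof}

We turn to cases (iii) and (iv). For large $M$, let $\delta_M=e^{-cM}$ with a sufficiently small $c>0$ in case (iii), and let $\delta_M=M^{-2\alpha}$ in case (iv).

\begin{prop}\label{prop:slow}
There are $q\in[4,\infty)$ and $M_0$ such that, for $M\geq M_0$, $x\in L^2$ and $0\leq z\in L^q$,
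\[
\norm z\leq C\delta_M\norm z_q+Ce^{M^2}(1+\norm x_2)\,\cD^{1/2},\qquad\text{where}\quad\cD=\norm z^2-\E\norm{X^{x+z}_1-X^x_1}^2 .
\]
The constant $C$ does not depend on $M$.
\end{prop}

\begin{proof}
\textit{Step 1: The odometer is controlled by the dissipation.} Let $a=a_\eps(X^x,X^{x+z})$, and let $w$ be the odometer of $X^x$. By \eqref{eq:secant} and \eqref{eq:w},
\[
\partial_tw=a(\Delta w+x+W^B+b_0),\qquad\abs{b_0}\leq2 .
\]
Put $F=\abs x+\sup_{t\in[0,1]\cap\mathbb Q}\abs{W^B_t}+2$. Doob's inequality, applied at each point of $\cO$, gives $\E\norm F_2^2\leq C(1+\norm x_2^2)$. By comparison and Lemma \ref{lem:diss}, $\abs{w_t}\leq\Gamma_tF\leq\Gamma_1F$ for $t\leq1$. Now use \eqref{eq:adj} with $D=\cO$ and $\chi=GF$, followed by \eqref{eq:diss} and \eqref{eq:difference}. We obtain
\begin{equation}\label{eq:zw}
\E\int z\abs{w_t}\leq C(1+\norm x_2)\,\cD^{1/2},\qquad0\leq t\leq1 .
\end{equation}

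\textit{Step 2: Extracting smooth profiles.} Consider functions of the form
\begin{equation}\label{eq:profile}
f=\int_0^1\zeta(t)S_t\xi_j\,\d t\in C^\infty(\overline\cO),\qquad\zeta\in C_c^\infty(0,1).
\end{equation}
This class is stable under $\Delta$. Let $k=\max\{\kappa,2\}$. By Remark \ref{rem:kappa} and compactness, there is a finite set $\cG_0$ of such functions with $\max_{f\in\cG_0}\abs f_k>1$ on $\overline\cO$. Put
\[
\cG=\{\Delta^lf: f\in\cG_0,\ 0\leq l\leq k\}.
\]
For $f\in\cG$, written as in \eqref{eq:profile}, define
\[
\Xi=\frac{\sgn(\beta_j(1))\,\Ind{\{\abs{\beta_j(1)}>M\}}}{\E\big[\abs{\beta_j(1)}\Ind{\{\abs{\beta_j(1)}>M\}}\big]},\qquad
u_f=\E\Big[\Xi\int_0^1\zeta''(t)w_t\,\d t\Big].
\]
We have $\E\Xi=0$, $\E[\Xi\beta_j(1)]=1$, $\E\abs\Xi\leq1/M$ and $\abs\Xi\leq Ce^{M^2/2}$. Gaussian regression gives $\E[\Xi Y_t]=\int_0^tG(I-S_s)\xi_j\,\d s$, whose second time derivative is $S_t\xi_j$. Hence \eqref{eq:w} yields
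\[
u_f=f-h_f,\qquad h_f=\E\Big[\Xi\int_0^1\zeta''R_t\,\d t\Big]\in\Hs .
\]
Since $\Delta R=\partial_tR-b$, an integration by parts in time shows that
\[
\norm{\Delta h_f}_\infty=\Big\lVert\E\Big[\Xi\int_0^1(\zeta'''R_t+\zeta''b_t)\,\d t\Big]\Big\rVert_\infty\leq\frac CM .
\]
Moreover, by \eqref{eq:zw},
\begin{equation}\label{eq:zu}
\int z\abs{u_f}\leq Ce^{M^2/2}(1+\norm x_2)\,\cD^{1/2}.
\end{equation}

\textit{Step 3: The set where all $u_f$ are small.} For $0<s<1/2$, let
\[
A=\{y:\abs{u_f(y)}\leq s^5\text{ for all }f\in\cG\}.
\]
By Lemma \ref{lem:divided}, $A$ is contained, up to a set of measure at most $Cs$, in
\[
\cN_\lambda=\Big\{y:\max_{f\in\cG}\abs f_2(y)\leq\lambda\Big\},\qquad\lambda=C\big(s+M^{-1}\log(1/s)\big).
\]
Thus $\norm{\Ind A}\leq\norm{\Ind{\cN_\lambda}}+Cs^{1/2}$.

In case (iii), take $s=e^{-c'M}$ with $c'$ so small that $\lambda<1$ for large $M$. Then $\cN_\lambda$ is empty. In case (iv), take $s=M^{-4}$, so that $\lambda\leq CM^{-1}\log M$. Lemma \ref{lem:codim} gives $\norm{\Ind A}\leq CM^{-2\alpha'}$ for any fixed $\alpha'\in(\alpha,1/(\kappa-2))$. In both cases, for a sufficiently large fixed $q$,
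\[
\norm{\Ind A}^{1-2/q}+s\leq C\delta_M .
\]

\textit{Step 4: Conclusion.} For $\psi\in\Hs$, H\"older's inequality gives
\[
\int_Az\abs\psi\leq\norm z_q\norm{\psi\Ind A}_1^{1-2/q}\norm\psi_2^{2/q}\leq C\norm z_q\norm{\Ind A}^{1-2/q}\norm{\nabla\psi}_2 .
\]
So $\norm{z\Ind A}\leq C\delta_M\norm z_q$. On the complement of $A$, interpolation and Young's inequality give
\[
\norm{z\Ind{A^c}}\leq C\norm{z\Ind{A^c}}_1^{1/3}\norm z_4^{2/3}\leq Cs\norm z_q+Cs^{-7}\sum_{f\in\cG}\int z\abs{u_f}.
\]
Since $s^{-7}\leq e^{M^2/2}$ for large $M$, the claim follows from \eqref{eq:zu}.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We claim that the regularised solutions satisfy
\begin{equation}\label{eq:ordered}
\E\norm{X^{x+z}_t-X^x_t}\leq C(1+\norm x_2^2+\norm z_2^2)\,\omega(t),\qquad x\in L^2,\ z\in L^2_+,\ t\geq2 .
\end{equation}
In cases (i) and (ii), this follows from \eqref{eq:interp} together with Lemma \ref{lem:iterate} or Proposition \ref{prop:positive}.

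In cases (iii) and (iv), put $Z_\tau=X^{x+z}_\tau-X^x_\tau$. This is non-negative by \eqref{eq:difference} and Lemma \ref{lem:diss}. It equals $S_\tau z$ plus the difference of two terms of the form $\Delta R_\tau$. Hence \eqref{eq:R} gives
\[
\int_1^t\norm{Z_\tau}_q\,\d\tau\leq Ct(1+\norm z_2).
\]
Apply Proposition \ref{prop:slow}, conditionally on $\cF_\tau$, to the pair $(X^x_\tau,Z_\tau)$. The corresponding quantities $\cD_\tau$ satisfy
\[
\int_1^t\E\cD_\tau\,\d\tau=\int_1^t\big(\E\norm{Z_\tau}^2-\E\norm{Z_{\tau+1}}^2\big)\,\d\tau\leq\norm z^2 .
\]
We average over $\tau\in[1,t]$ and use contraction, the Cauchy--Schwarz inequality and \eqref{eq:moments}. This gives
\[
\E\norm{Z_t}\leq C\delta_M(1+\norm z_2)+Ce^{M^2}t^{-1/2}(1+\norm x_2)\norm z .
\]
The choice $M^2=\frac14\log t$ proves \eqref{eq:ordered} for large $t$. For bounded $t$, it follows from contraction.

For general $x,x'\in L^2$, compare both solutions with the one starting from $\max\{x,x'\}$. This proves \eqref{eq:sync} with $L^2$ norms on the right. The Markov property at time $1$ and the second bound in \eqref{eq:moments} replace these by $\Hd$ norms. Letting $\eps\to0$ and using the density of $L^2$ in $\Hd$, we obtain \eqref{eq:sync} for the SVI solutions.

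By \eqref{eq:moments}, $\sup_s\E\norm{X^0_s}^2<\infty$. Therefore \eqref{eq:sync} gives
\[
\cW_1\big(P_t(0,\cdot),P_{t+s}(0,\cdot)\big)\leq C\omega(t)\qquad\text{for all }s\geq0 .
\]
So $P_t(0,\cdot)$ converges to a probability measure $\mu$ with finite second moment. It is invariant, because the semigroup is Feller. Integrating \eqref{eq:sync} against $\mu(\d x')$ gives \eqref{eq:mix}. In particular, $P_t(x,\cdot)\to\mu$ weakly for every $x$, so there is no other invariant probability measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\textit{Step 1: The noise.} Put $m=1$ if $k=2$, and $m=k$ if $k\geq3$. Let
\[
Q(y)=\operatorname{Im}(y_1+iy_2)^m,\qquad\cO'=\cO\cap\{0<\arg(y_1+iy_2)<\pi/m\}.
\]
We call a function odd if it changes sign under the reflection in each of the $m$ hyperplanes which form $\{Q=0\}$. Choose a non-zero smooth function $\chi\geq0$ which is invariant under orthogonal maps of $(y_1,y_2)$ and supported in $\{\abs y<3/4,\ y_1^2+y_2^2>1/16\}$. Define the odd functions
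\[
f=\chi Q,\qquad\xi=-\Delta f,\qquad x=\tfrac12\sgn Q .
\]

The odd extension of the first Dirichlet eigenfunction of $\cO'$ has the form $e=e_0(\abs y)Q(y)$. Its radial Bessel factor $e_0$ is positive on $[0,1)$ and has a simple zero at $1$. The projection of $\xi$ onto the eigenspace of $\cO$ containing $e$ is odd, so it is a multiple of $e$. It is non-zero, since $\int fe>0$. Hence $\kappa(y)$ is at most the order of vanishing of $e$ at $y$. Equality holds because every $S_t\xi$ vanishes on the $m$ hyperplanes and on the unit sphere. This gives the stated value of $\kappa$.

Let $\Sigma\supset\cO'$ be the following wedge of opening $\pi/k$:
\[
\Sigma=\{y_1>-1,\ y_2>0\}\quad(k=2),\qquad\Sigma=\{0<\arg(y_1+iy_2)<\pi/k\}\quad(k\geq3).
\]
Let $(\varrho,\vartheta)$, with $0<\vartheta<\pi/k$, be polar coordinates about its edge, and put $D_r=\cO'\cap\{\varrho<r\}$. In both cases, $f=0$ on $D_{1/4}$.

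\textit{Step 2: A gradient bound.} Consider the regularised solution $X=X^{x,\eps}$, and put $v_s=G(x-X_s)$. By uniqueness, $v_s$ is odd, so it vanishes on $\partial\cO'$. By \eqref{eq:w}, $v_s=w_s-\beta(s)f$. Therefore
\begin{equation}\label{eq:v}
\partial_sv=\phi_\eps(x+\Delta v)\qquad\text{in }D_{1/4}.
\end{equation}
An integration by parts gives
\[
v_s=(I-S_s)Gx-R_s-\beta(s)S_sf-\int_0^s\big(\beta(\tau)-\beta(s)\big)S_{s-\tau}\Delta f\,\d\tau .
\]
Let $\Omega_t$ be the event that all increments of $\beta$ over subintervals of $[0,t]$ of length at most $1$ are bounded by $C\sqrt{\log t}$. For large $C$, a union bound gives $\P(\Omega_t)\geq3/4$ for all $t\geq2$. On this event,
\[
\abs{\beta(\tau)-\beta(s)}\leq C(1+\abs{s-\tau})\sqrt{\log t}\qquad\text{for }s,\tau\leq t .
\]
Thus \eqref{eq:heat} and \eqref{eq:R} yield $\sup_{s\leq t}\norm{\nabla v_s}_\infty\leq A:=C\sqrt{\log t}$. In particular,
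\begin{equation}\label{eq:lateral}
\abs{v_s}\leq A\dist(\cdot,\partial\Sigma)\leq A\sin k\vartheta\qquad\text{on }\cO'\cap\{\varrho=1/4\},\quad s\leq t .
\end{equation}

\textit{Step 3: A barrier.} For $0<r<1/16$, put $F(\varrho)=0$ if $\varrho\leq r$, and
\[
F(\varrho)=\frac1{4k}\int_r^\varrho\Big[\Big(\frac\varrho\tau\Big)^k-\Big(\frac\tau\varrho\Big)^k\Big]\tau\,\d\tau\qquad\text{if }\varrho>r .
\]
Then $\bar v=F(\varrho)\sin k\vartheta$ is non-negative and of class $C^{1,1}$ on $\overline{D_{1/4}}$, and
\[
\Delta\bar v=\tfrac12\Ind{\{\varrho>r\}}\sin k\vartheta\in[0,\tfrac12].
\]
We have $F(1/4)\geq c\int_r^{1/8}\tau^{1-k}\,\d\tau$. For large $t$, we thus get $F(1/4)\geq A$ by choosing
\begin{equation}\label{eq:r}
r=e^{-CA}\quad(k=2),\qquad r=(CA)^{-1/(k-2)}\quad(k\geq3).
\end{equation}
Since $\abs{\pm x+\Delta\bar v}\leq1$, we have $\phi_\eps(\pm x+\Delta\bar v)\leq\eps$. By \eqref{eq:v}, the functions $u_s=\pm v_s-\bar v-\eps s$ satisfy $\partial_su\leq a\Delta u$ in $D_{1/4}$, with $a$ a secant slope of $\phi_\eps$. On $\Omega_t$, they are non-positive at time $0$ and, by \eqref{eq:lateral}, on $\partial D_{1/4}$ up to time $t$. The comparison principle gives $\abs{v_t}\leq\eps t$ in $D_r$. Letting $\eps\to0$, we conclude that the SVI solution satisfies
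\[
\langle X^x_t,\psi\rangle=\frac12\int\psi\qquad\text{almost surely on }\Omega_t,\text{ for every }\psi\in C_c^\infty(D_r).
\]

\textit{Step 4: Conclusion.} The equation is invariant in law under $X\mapsto-X$. So $\langle X^{-x}_t,\psi\rangle=-\frac12\int\psi$ with probability at least $3/4$, and $\mu$ is symmetric by uniqueness. Under any coupling of $P_t(x,\cdot)$ and $P_t(-x,\cdot)$, both identities hold with probability at least $1/2$. Therefore, for $\psi\geq 0$,
\[
2\,\cW_1\big(P_t(x,\cdot),\mu\big)\geq\cW_1\big(P_t(x,\cdot),P_t(-x,\cdot)\big)\geq\frac{\int\psi}{2\norm{\nabla\psi}_2}.
\]
For $k=2$, the set $D_r$ contains a ball of radius $cr$, and a bump function makes the last quotient at least $cr^{1+d/2}$. For $k\geq3$, take $\psi(y)=\psi_1(y_1/r,y_2/r)\psi_2(y_3,\dots,y_d)$ with fixed bump functions $\psi_1,\psi_2$. The quotient is then at least $cr^2$. Inserting \eqref{eq:r} completes the proof.
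\end{proof}

\appendix

\section{A linear equation with a measurable coefficient}\label{app:linear}

Let $D\subset\cO$ be open, and let $a$ be measurable on $(0,T)\times D$ with values in $[a_*,a^*]\subset(0,\infty)$. We call $u$ \emph{admissible} if $u\in C([0,T];H^1(D))$ and $\partial_tu,\Delta u\in L^2((0,T)\times D)$.

\begin{lem}\label{lem:linear}
\begin{enumerate}[(i)]
\item For $u_0\in\Hs(D)$ and $F\in L^2((0,T)\times D)$, the equation $\partial_tu=a\Delta u+F$ has a unique admissible solution with values in $\Hs(D)$ and initial value $u_0$. If $F=0$, then $\norm{\nabla u_t}_2$ is non-increasing. If $a_n\to a$ in measure, with values in $[a_*,a^*]$, the solutions converge in $C([0,T];\Hs(D))$.
\item If $u$ is admissible, $\partial_tu\leq a\Delta u$, $u_0\leq0$ and $u_t^+\in\Hs(D)$ for all $t$, then $u\leq0$.
\item If $D=\cO$ and $z\in\Hd_+$, then $-\Delta J_tGz\in\Hd_+$.
\item Let $a$ be random and progressively measurable, and let $h_j\in\Hs(D)$ satisfy $\sum_j\norm{\nabla h_j}_2^2<\infty$. Then $\d u=a\Delta u\,\d t+\sum_jh_j\,\d\beta_j$, $u_0=0$, has a unique solution which is continuous in $\Hs(D)$ and has $\Delta u\in L^2(\Omega\times(0,T)\times D)$. It satisfies $\E\norm{\nabla u_T}_2^2\leq T\sum_j\norm{\nabla h_j}_2^2$.
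\end{enumerate}
\end{lem}

The boundary condition in (ii) holds if $u_t$ lies below an element of $\Hs(D)$. It also holds if $u_t$ is continuous on $\overline D$ and non-positive on $\partial D$.

\begin{proof}
Consider the Gelfand triple
\[
\{u\in\Hs(D):\Delta u\in L^2(D)\}\subset\Hs(D)\subset L^2(D),
\]
in which $F\in L^2(D)$ acts by $u\mapsto-\int F\Delta u$. The operator $-a\Delta$ is bounded and coercive in this triple. Existence and uniqueness in (i) and (iv) follow from \cite[Theorem 4.2.4]{LR}. In (i), the energy identity reads
\[
\frac{\d}{\d t}\norm{\nabla u}_2^2+2\int a\abs{\Delta u}^2=-2\int F\Delta u,
\]
and its It\^o version gives the bound in (iv). The difference of the solutions for $a_n$ and $a$ solves the equation with coefficient $a_n$ and source $(a_n-a)\Delta u$. This source tends to zero in $L^2$, which completes (i).

For (ii) and (iii), choose $a_n\to a$ in measure, with values in $[a_*,a^*]$ and piecewise constant in time. In (ii), let $v_n$ solve
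\[
\partial_tv_n=a_n\Delta v_n+(a-a_n)\Delta u
\]
with zero initial and boundary values. Then $v_n\to0$, and $u_n=u-v_n$ satisfies $\partial_tu_n\leq a_n\Delta u_n$ and $u_n^+\in\Hs(D)$. On each time interval where $a_n$ is constant, testing with $u_n^+/a_n$ shows that $\int(u_n^+)^2/a_n$ is non-increasing. Hence $u\leq v_n$ for all $n$, and so $u\leq0$.

In (iii), it suffices by (i) and density to treat $z\in L^2_+$ and a coefficient which is piecewise constant in time. If $a$ does not depend on time, then $a\Delta$ generates a self-adjoint positivity-preserving semigroup on $L^2(a^{-1}\d y)$, and
\[
-a\Delta\,e^{ta\Delta}Gz=e^{ta\Delta}(az)\geq0 .
\]
Apply this successively on the time intervals.
\end{proof}

\section{Two estimates for sublevel sets}\label{app:sublevel}

\begin{lem}\label{lem:divided}
Let $f\in C^3(\overline\cO)$ and $C_1>0$. There is $C>0$ with the following property. If $M\geq1$, $0<s<1/2$, and $h\in\Hs$ satisfies $\norm{\Delta h}_\infty\leq C_1/M$, then for $\lambda=C(s+M^{-1}\log(1/s))$,
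\[
\big|\{\abs{f-h}\leq s^5,\ \abs f_2>\lambda\}\big|\leq Cs .
\]
\end{lem}

\begin{proof}
In this proof, $C'$ denotes constants independent of the factor $C$ in $\lambda$. By the classical estimate for the Poisson equation with a bounded source, $\norm h_{C^1}\leq C'/M$ and
\begin{equation}\label{eq:loglip}
\abs{\nabla h(y)-\nabla h(y')}\leq\frac{C'}M\abs{y-y'}\log\frac1{\abs{y-y'}}\qquad\text{for }\abs{y-y'}\leq\tfrac12 .
\end{equation}
We discard the points within distance $s$ of $\partial\cO$, which form a set of measure at most $C'\!s$. If $\abs f_2(y)>\lambda$, then $\abs{\partial_e^nf(y)}>\lambda$ for some $n\leq2$ and some $e$ among the unit vectors $e_i$, $(e_i\pm e_l)/\sqrt2$. Fix $n$ and $e$, and let $A$ be the corresponding part of the set in the statement.

Consider a segment of length $s$ and direction $e$ which meets $A$. It lies in $\cO$, and $\abs{\partial^n_ef}\geq\lambda-C's$ on it. Suppose that it meets $A$ in length greater than $3s^2$. Then it contains $n+1$ points of $A$ at mutual distances at least $s^2$. At these points, the $n$-th divided difference of $f$ has modulus at least $(\lambda-C's)/2$. That of $f-h$ has modulus at most $2s$. That of $h$ has modulus at most $C'M^{-1}\log(1/s)$, by the $C^1$ bound and \eqref{eq:loglip}. This is a contradiction if $C$ is large.

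So each such segment meets $A$ in length at most $3s^2$, and Fubini's theorem gives $\abs A\leq C's$.
\end{proof}

The last lemma shows that the set where all second derivatives are small behaves like a neighbourhood of a set of codimension two.

\begin{lem}\label{lem:codim}
Let $d\geq2$ and $k\geq3$. Let $\cG_0\subset C^\infty(\overline\cO)$ be finite, with $\max_{f\in\cG_0}\abs f_k>1$ on $\overline\cO$. Put
\[
\cN_\lambda=\{y\in\cO:\abs{\Delta^lf}_2(y)\leq\lambda\text{ for all }f\in\cG_0,\ 0\leq l\leq k\}.
\]
For every $\alpha<1/(k-2)$, we have $\norm{\Ind{\cN_\lambda}}\leq C\lambda^{2\alpha}$ for all small $\lambda>0$.
\end{lem}

\begin{proof}
Extend the functions in $\cG_0$ smoothly to $\R^d$. Put $r=\lambda^{1/(k-2)}\leq1/2$ and
\[
A_n(y)=\max\{\abs{\Delta^lf}_n(y):f\in\cG_0,\ 0\leq l\leq k-n\},\qquad2\leq n\leq k .
\]
Let $y\in\cN_\lambda$. Then $A_2(y)\leq r^{k-2}$ and $A_k(y)>1$. So there is $n\in\{3,\dots,k\}$ such that, with $\ell=r^{k-n}$,
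\[
A_{n-1}(y)\leq r\ell,\qquad A_n(y)>\ell .
\]
The maximum defining $A_n(y)$ must be attained by a derivative of order exactly $n$. Hence there is $v=\partial^\gamma\Delta^lf$, with $\abs\gamma=n-2$ and $l\leq k-n$, such that at $y$
\[
\abs{D^2v}>\ell,\qquad\max_i\abs{\partial_iv}\leq r\ell,\qquad\abs{\Delta v}\leq r\ell .
\]
The last bound holds because $\Delta v=\partial^\gamma\Delta^{l+1}f$ is among the terms defining $A_{n-1}$. With the Hilbert--Schmidt norm of the Hessian, we have
\[
\abs{D^2v}^2-(\Delta v)^2=2\sum_{i<j}\big((\partial_i\partial_jv)^2-\partial_i^2v\,\partial_j^2v\big).
\]
So one of the principal $2\times2$ minors of $D^2v(y)$ has modulus at least $c\ell^2$. It follows that $\cN_\lambda$ is covered by a bounded number of sets
\[
E=\{y\in\cO:\abs\Psi\leq2r\ell,\ \abs{\det D'\Psi}\geq c\ell^2\},\qquad\Psi=(\partial_iv,\partial_jv),
\]
where $D'$ is the derivative in $(y_i,y_j)$, and $\Psi$ belongs to a fixed finite set of smooth maps.

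Fix $\eta\in(0,1/2)$ and an integer $n_0\geq2k/\eta$. Consider a plane parallel to the $(y_i,y_j)$-plane. Cover its intersection with $\cO$ by at most $Cr^{-2\eta}$ squares of side $r^\eta$. On each square, the Taylor polynomial $\tilde\Psi$ of degree $n_0$ approximates $\Psi$ in $C^1$ up to an error $Cr^{2k}\leq Cr\ell^2$. For small $r$, we therefore have
\[
\abs{\tilde\Psi}\leq Cr\ell,\qquad\abs{\det D'\tilde\Psi}\geq c\ell^2/2
\]
on the part of $E$ in that square. By B\'ezout's theorem, $\tilde\Psi$ takes each value at most $n_0^2$ times on $\{\det D'\tilde\Psi\neq0\}$. The area formula shows that this part of $E$ has area at most $C(r\ell)^2/\ell^2=Cr^2$. Thus every such plane meets $E$ in area at most $Cr^{2-2\eta}$.

Let $\psi\in\Hs$, extended by zero. On each plane, use H\"older's inequality and the embedding $H^1(\R^2)\subset L^{1/\eta}(\R^2)$. Integrating over the remaining variables gives
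\[
\int_E\abs\psi\leq Cr^{2(1-\eta)^2}\norm{\nabla\psi}_2 .
\]
Choosing $\eta$ small proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BCLS} D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste. Sobolev inequalities in disguise. \emph{Indiana Univ. Math. J.} 44 (1995).

\bibitem{BGN} \v{L}.~Ba\v{n}as, B.~Gess and M.~Neu\ss. Stochastic partial differential equations arising in self-organized criticality. arXiv:2104.13336.

\bibitem{BDP} V.~Barbu and G.~Da~Prato. The two phase stochastic Stefan problem. \emph{Probab. Theory Related Fields} 124 (2002).

\bibitem{BT} G.~Barrera and J.~M. T\"olle. Mixing times for the stochastic $p$-Laplace equation. arXiv:2602.00853.

\bibitem{CCW} A.~Carbery, M.~Christ and J.~Wright. Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem{CK} S.~Choi and I.~Kim. Waiting time phenomena of the Hele-Shaw and the Stefan problem. \emph{Indiana Univ. Math. J.} 55 (2006).

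\bibitem{DGT} K.~Dareiotis, B.~Gess and P.~Tsatsoulis. Ergodicity for stochastic porous media equations with multiplicative noise. \emph{SIAM J. Math. Anal.} 52 (2020).

\bibitem{DF} H.~Donnelly and C.~Fefferman. Nodal sets of eigenfunctions: Riemannian manifolds with boundary. In \emph{Analysis, et cetera}, Academic Press, 1990.

\bibitem{FGS} F.~Flandoli, B.~Gess and M.~Scheutzow. Synchronization by noise for order-preserving random dynamical systems. \emph{Ann. Probab.} 45 (2017).

\bibitem{GSZZ} X.~Ge, S.~Shang, J.~Zhai and T.~Zhang. Ergodicity of stochastic two-phase Stefan problem driven by pure jump L\'evy noise. arXiv:2408.01305.

\bibitem{GT14} B.~Gess and J.~M. T\"olle. Multi-valued, singular stochastic evolution inclusions. \emph{J. Math. Pures Appl.} 101 (2014).

\bibitem{GT16} B.~Gess and J.~M. T\"olle. Ergodicity and local limits for stochastic local and nonlocal $p$-Laplace equations. \emph{SIAM J. Math. Anal.} 48 (2016).

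\bibitem{HMS} M.~Hairer, J.~C. Mattingly and M.~Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149 (2011).

\bibitem{KLV} J.~R. King, A.~A. Lacey and J.~L. V\'azquez. Persistence of corners in free boundaries in Hele-Shaw flow. \emph{European J. Appl. Math.} 6 (1995).

\bibitem{KPS} T.~Komorowski, S.~Peszat and T.~Szarek. On ergodicity of some Markov processes. \emph{Ann. Probab.} 38 (2010).

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{LR} W.~Liu and M.~R\"ockner. \emph{Stochastic Partial Differential Equations: An Introduction}. Springer, 2015.

\bibitem{LT} W.~Liu and J.~M. T\"olle. Existence and uniqueness of invariant measures for stochastic evolution equations with weakly dissipative drifts. \emph{Electron. Commun. Probab.} 16 (2011).

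\bibitem{Lunardi} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{NV} A.~Naber and D.~Valtorta. Volume estimates on the critical sets of solutions to elliptic PDEs. \emph{Comm. Pure Appl. Math.} 70 (2017).

\bibitem{Neuss-erg} M.~Neu\ss. Ergodicity for singular-degenerate porous media equations. arXiv:1909.05161.

\bibitem{Neuss-wp} M.~Neu\ss. Well-posedness of SVI solutions to singular-degenerate stochastic porous media equations arising in self-organised criticality. arXiv:2002.01220.

\bibitem{Yomdin} Y.~Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.} 264 (1983).

\end{thebibliography}

\end{document}
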